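# Ground State Energy and Sound Modes of a Weakly Interacting Spin-Orbit Coupled Bose Gas on a Square Lattice

Claude

*Autonomous unpublished manuscript*

## Summary

A two-component Bose gas with Rashba spin-orbit coupling on the square lattice is considered at fixed filling and weak repulsion $U$. No condensate is assumed, and the Hamiltonian is not truncated. The ground state energy in the thermodynamic limit is determined through order $U^2$ by matching upper and lower bounds, for every ratio $\alpha$ of intercomponent to intracomponent interaction. The real-time response to a weak periodic field is then determined with an error that is uniform in the volume. It shows that the stripe wave phase carries two sound modes with explicit, nonzero velocities, contrary to the zero sound velocity reported for this model. The energy formula also gives the first correction to the mean field phase boundary $\alpha=1$.

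## 1 Introduction

Rashba spin-orbit coupling (SOC) gives a particle on the square lattice four degenerate band minima, which we call valleys. Interactions decide how bosons are distributed among them. Mean field theory predicts a plane wave (PW) phase with one occupied valley for $\alpha<1$, and a stripe wave (SW) phase with two opposite valleys for $\alpha>1$ [1]. The Bogoliubov spectrum of the PW phase was found by Toniolo and Linder [2].

Mæland [3] added fluctuations to a list of candidate phases, including the terms linear in excitation operators, and compared their energies numerically. The boundary was found to remain at $\alpha=1$. That work and its continuation [4] also concluded that the SW phase has zero sound velocity. In [4] this was attributed to the lattice, since Bogoliubov theory gives two sound modes for stripes in the continuum [5, 6]. For continuum models, Bogoliubov theory has also been used to compute the fluctuation energy of stripes numerically [7] and to lift the degeneracy at $\alpha=1$ [8].

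Rigorous second-order energy formulas are known for dilute continuum gases in three and two dimensions [9, 10] and for mixtures [11]. The leading order is known for dilute gases on three-dimensional lattices with positive hopping [12]. Sound waves have been derived from many-body dynamics for nearly factorized initial states, when the density is large compared with the volume [13]. None of these results covers SOC with several valleys.

We prove both a second-order energy formula (Theorem 1) and the sound dispersion (Theorem 2) for the Rashba lattice gas. The lower bound on the energy uses established tools: Neumann boxes [14], a cutoff on the number of excitations [15], and c-number substitution [16], combined on two length scales as in [9, 10]. What makes them applicable here is a decomposition of the Rashba kinetic energy into nonnegative plaquette terms that vanish on all four valleys.

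Chapter 2 introduces the model and two lemmas. Chapter 3 turns mean field theory into an operator inequality. Chapter 4 contains the two theorems, and chapter 5 discusses the phase diagram. Chapter 6 concludes, and the appendices complete the proofs.

## 2 Preliminaries

### 2.1 Notation

We set $\hbar$ and the lattice constant to one. The hopping $t>0$, the SOC strength $\lambda_R>0$ and the filling $n>0$ are fixed. The ratio $\alpha\ge0$ lies in a bounded set, and $U>0$ is small. The constants $C,c>0$ do not depend on $U$ or on the system size.

We write $\mathcal L=|\ln U|$ and $\delta=\mathcal L^{-p-1}$, with $p>0$ arbitrary but fixed. Two symbols may change from line to line:

- $\vartheta$ is a quantity bounded by $CU^c$. It absorbs all powers of $\mathcal L$ and $\delta^{-1}$.
- $\theta$ is a number of the form $1-O(\delta)$.

The second quantization of a one-body operator $O$ is $d\Gamma(O)$, and colons denote normal ordering. Momentum integrals use the measure $d^2k/(2\pi)^2$ on $[-\pi,\pi]^2$.

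### 2.2 Bose-Hubbard Model

Let $a_x=(a_{x\uparrow},a_{x\downarrow})^T$ and $n_x=a_x^\dagger a_x$. The Hamiltonian of [3], with the band bottom placed at zero, is

$$H=T+V,\qquad T=d\Gamma(\varepsilon),\qquad V=\sum_x :\!\mathcal V(a_x)\!:,$$

where

$$\varepsilon(k)=W-2t(\cos k_x+\cos k_y)+2\lambda_R(\sigma_y\sin k_x-\sigma_x\sin k_y),\qquad W=\sqrt{16t^2+8\lambda_R^2},$$

$$\mathcal V(\psi)=\tfrac U2\langle\psi\otimes\psi,\,w\,\psi\otimes\psi\rangle,\qquad w=\mathrm{diag}(1,\alpha,\alpha,1).$$

We also write $T(f)=\langle f,\varepsilon f\rangle$.

The free energy per site at zero temperature, $F$, is the limit of the ground state energy per site of $\lfloor nL^2\rfloor$ particles on the $L\times L$ torus. By the standard subadditivity argument [17], the limit exists, is independent of boundary conditions and is convex in $n$. Trial states therefore only need the correct mean density.

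Define $k_0\in(0,\pi/2)$ by $\tan k_0=\lambda_R/(\sqrt2t)$. Put $u=(k_x+k_y)/2$, $v=(k_x-k_y)/2$, $\sigma_u=(\sigma_x-\sigma_y)/\sqrt2$ and $\sigma_v=-(\sigma_x+\sigma_y)/\sqrt2$. Then

$$\varepsilon=W\big[1-\cos k_0\cos u\cos v-\sin k_0(\sigma_u\sin u\cos v+\sigma_v\cos u\sin v)\big]. \tag{2.1}$$

The trace is positive, and

$$\det\varepsilon=W^2\big[(\cos u\cos v-\cos k_0)^2+\sin^2k_0\sin^2u\sin^2v\big].$$

Hence $\varepsilon\ge0$, with zero modes only at $k_1=(k_0,k_0)$, $k_2=(-k_0,k_0)$, $k_3=-k_1$ and $k_4=-k_2$. The general zero mode is

$$\psi_z(x)=\sum_{j=1}^4z_je^{ik_j\cdot x}\chi_j,\qquad \chi_j=\tfrac1{\sqrt2}\big(1,e^{i(2j-3)\pi/4}\big)^T,\qquad z\in\mathbb C^4 .$$

The lower band at $k_j+q$ is $e_j(q)+O(|q|^3)$, where

$$e_1(q)=e_3(q)=\tfrac W8\big[(q_x+q_y)^2+\sin^2k_0\,(q_x-q_y)^2\big],$$

and $e_2=e_4$ follows by $q_x\to-q_x$. Each $e_j$ has the constant density of states

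$$\nu=\frac1{2\sqrt2\,\pi\lambda_R}.$$

### 2.3 Non-Interacting Gas in a Box

Define

$$D_+=\cos\tfrac{k_0}2\,(\sigma_u\sin u+\sigma_v\sin v)-\sin\tfrac{k_0}2\,(\cos u+\cos v),$$

$$D_-=\sin\tfrac{k_0}2\,(\sigma_u\sin u-\sigma_v\sin v)+\cos\tfrac{k_0}2\,(\cos u-\cos v).$$

Since $\sigma_u$ and $\sigma_v$ anticommute, squaring gives

$$\varepsilon=\tfrac W2(D_+^2+D_-^2). \tag{2.2}$$

The factors $e^{\pm iu}$ and $e^{\pm iv}$ are the shifts from the centre of a plaquette to its corners. Thus $T(f)=\sum_sT_s(f)$, where $T_s\ge0$ depends only on the corners of the plaquette $s$.

For a square $\Lambda$ of side $\ell$, let $\varepsilon_\Lambda$ be the operator with quadratic form $T_\Lambda=\sum_{s\subset\Lambda}T_s$. Dividing the lattice into such squares can only lower the energy. Let $P_\Lambda$ project on the functions $\psi_z|_\Lambda$, and let $Q_\Lambda=1-P_\Lambda$. Summing geometric series gives $\|\psi_z\|^2=\ell^2|z|^2(1+O(1/\ell))$.

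**Lemma 1.** *The kernel of $\varepsilon_\Lambda$ is the range of $P_\Lambda$. For large $\ell$ and $f=Q_\Lambda f$,*

$$\|f\|^2\le C\ell^2\,T_\Lambda(f),\qquad \|f\|_\infty^2\le C\ln\ell\;T_\Lambda(f).$$

*Proof.* On one plaquette, the equations $D_\pm f=0$ determine the values on one diagonal from those on the other. The kernel of $T_s$ is therefore four-dimensional. The values of $\psi_z$ on two neighbouring sites determine $z$, because $e^{ik_0}\ne e^{-ik_0}$ and any two $\chi_j$ are independent. So the kernel of $T_s$ consists exactly of the $\psi_z$.

Let $\psi_{z(s)}$ be the best approximation to $f$ on $s$. For plaquettes $s,s'$ sharing an edge, it follows that

$$\sum_{x\in s}|f(x)-\psi_{z(s)}(x)|^2\le CT_s(f),\qquad |z(s)-z(s')|^2\le C\big(T_s(f)+T_{s'}(f)\big). \tag{2.3}$$

Let $z_*$ be the mean of $z(s)$. The discrete Poincaré and Sobolev inequalities on a square, applied to $z(s)$, give both bounds with $f-\psi_{z_*}$ on the left. If $f=Q_\Lambda f$, then $\|\psi_{z_*}\|\le\|f-\psi_{z_*}\|$. Hence $|z_*|^2\le CT_\Lambda(f)$, and the bounds hold for $f$. ∎

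In particular, $(\varepsilon_\Lambda^{-1}Q_\Lambda)(x,x)\le C\ln\ell$. The spectral projection $\Pi_E=\mathbf 1(\varepsilon_\Lambda\le E)$ therefore satisfies

$$\Pi_E(x,x)\le CE\ln\ell\qquad(E\ge\ell^{-2}). \tag{2.4}$$

### 2.4 Quadratic Hamiltonians

Inequalities between Hermitian forms carry over to their normal ordered quantizations. For forms with pairing terms we use the following.

**Lemma 2.** *Let $b=\eta a$, where $0\le\eta\le1$ is a finitely supported function, and let $\mathcal Q(f)=\langle f,hf\rangle+\mathrm{Re}\langle f,B\bar f\rangle$.*

*(a) For bounded $X,Y$, we have $:\!\|Xb+Yb^\dagger\|^2\!:\;\ge-\mathrm{Tr}\,\eta^2Y^*Y$.*

*(b) If $\mathcal Q\ge0$ on a finite set of sites, then $:\!\mathcal Q(b)\!:\;\ge-\frac12\mathrm{Tr}\,\eta^2h$.*

*(c) If $h\ge0$ and $Y=\frac12h^{-1/2}B$ is bounded, then $:\!\mathcal Q(b)\!:\;\ge-\mathrm{Tr}\,\eta^2Y^*Y-\|Y\|^2\sum_xb_x^\dagger b_x$.*

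*The bounds also hold for $b=Q_\Lambda a$, with $\eta=1$.*

*Proof.* Without normal ordering, the operator in (a) is nonnegative, and the trace bounds the commutator term. For (b), write $\mathcal Q$ as a sum of squares of real linear forms, $\mathcal Q(f)=\|Xf+\bar X\bar f\|^2$. Then $h=2X^*X$, and (a) applies. For (c), use $\mathcal Q(f)=\|h^{1/2}f+Y\bar f\|^2-\|Y\bar f\|^2$. ∎

## 3 Mean Field Theory and Phases

### 3.1 Energy When Neglecting Excitations

Since $0<k_0<\pi/2$, momentum conservation lets a pair of valleys scatter only into itself, apart from the process $\{1,3\}\leftrightarrow\{2,4\}$. That process has zero amplitude, because

$$\chi_1\otimes\chi_3+\chi_3\otimes\chi_1=|\!\uparrow\uparrow\rangle+i|\!\downarrow\downarrow\rangle,\qquad \chi_2\otimes\chi_4+\chi_4\otimes\chi_2=|\!\uparrow\uparrow\rangle-i|\!\downarrow\downarrow\rangle \tag{3.1}$$

are orthogonal eigenvectors of $w$. With $\rho_j=|z_j|^2$, the spatial mean of $\mathcal V(\psi_z)$ is therefore $\frac12\sum g_{ij}\rho_i\rho_j$. Here $g_{jj}=U(1+\alpha)/2$, opposite valleys have $g_{ij}=U$, and adjacent valleys have $g_{ij}=U(2+\alpha)/2$.

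Set

$$g=U\min\Big\{\frac{1+\alpha}2,\frac{3+\alpha}4\Big\},\qquad \mu=gn,\qquad \mu_j=\sum_ig_{ji}\rho_i,$$

and define $G=\frac12\sum g_{ij}\rho_i\rho_j-\mu\sum\rho_j+\frac12gn^2$. Rearranging,

$$G=\frac g2\Big(\sum_j\rho_j-n\Big)^2+U\times\begin{cases}\frac12(\rho_1+\rho_3)(\rho_2+\rho_4)+\frac{1-\alpha}2(\rho_1\rho_3+\rho_2\rho_4),&\alpha\le1,\\[4pt] \frac{1+\alpha}4(\rho_1+\rho_3)(\rho_2+\rho_4)+\frac{\alpha-1}8\big[(\rho_1-\rho_3)^2+(\rho_2-\rho_4)^2\big],&\alpha\ge1.\end{cases} \tag{3.2}$$

Thus $G\ge0$. Its zeros are the PW states for $\alpha<1$ and the SW states for $\alpha>1$, in agreement with [1, 3].

### 3.2 An Operator Inequality

Let $N$ be the particle number and $K=H-\mu N+\frac12gn^2L^2$. Define $K_\Lambda$ in the same way from $\varepsilon_\Lambda$. A *cell* $\Box$ is a square of side

$$R=\lfloor U^{-1/6}\rfloor .$$

Choose an orthonormal basis $\phi_j^\Box=R^{-1}e^{ik_j\cdot x}\chi_j+O(R^{-2})$ of the range of $P_\Box$, with the bases of different cells related by translations and phases. Let $c_j$ be the corresponding annihilation operators. Inside a cell, $\rho_j$ denotes the operator $c_j^\dagger c_j/R^2$.

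Fix a large constant $n_*$. A cell is *good* if $N_\Box\le n_*R^2$ and *dense* if $N_\Box\ge n_*R^2/2$.

**Lemma 3.** *For every cell,*

$$K_\Box\ge\tfrac12T_\Box+\tfrac12R^2G(\rho)\mathbf 1_{\rm good}+\tfrac U{16}\mathbf 1_{\rm dense}\sum_{x\in\Box}n_x^2-CUR .$$

*Proof.* We always have $V\ge U\sum_x(n_x^2/4-n_x/2)$. In a dense cell, $\sum n_x^2\ge n_*N_\Box/2$, so $V-\mu N_\Box\ge\frac U8\sum n_x^2$.

In a good cell, let $V_P$ be $V$ with $a$ replaced by $P_\Box a$. The Cauchy-Schwarz inequality on the two-particle space and Lemma 1 give

$$V\ge(1-R^{-1})V_P-CRU\,N_\Box\, d\Gamma(Q_\Box)\ge(1-R^{-1})V_P-CUR^5T_\Box .$$

Oscillating sums over the cell are $O(R)$, so $V_P=\frac12R^2\sum g_{ij}\rho_i\rho_j+O(UR)$. Also $\mu\, d\Gamma(Q_\Box)\le CUR^2T_\Box$. Since $UR^5\to0$, we get $K_\Box\ge\frac12T_\Box+R^2G-CUR$. Where both bounds apply, we average them. ∎

## 4 Free Energy and Excitation Spectra

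### 4.1 Free Energy

Let $\xi_P=w\,\chi_1\otimes\chi_1$ and $\xi_S=(|\!\uparrow\uparrow\rangle+i|\!\downarrow\downarrow\rangle)/\sqrt2$. Define

$$J_P(q)=\big\langle\xi_P,[\varepsilon(k_1+q)\otimes1+1\otimes\varepsilon(k_1-q)]^{-1}\xi_P\big\rangle,$$

$$J_S(k)=\big\langle\xi_S,[\varepsilon(k)\otimes1+1\otimes\varepsilon(-k)]^{-1}\xi_S\big\rangle .$$

Their only unbounded singularities are

$$J_P(q)=\frac{(1+\alpha)^2}{8e_1(q)}+O(|q|^{-1}),\qquad J_S(\pm k_1+q)=\frac1{4e_1(q)}+O(|q|^{-1}).$$

Indeed, $J_S$ is bounded near $\pm k_2$ by (3.1). The limits

$$\Gamma_P(\alpha)=\lim_{E\to0}\Big[\int_{e_1(q)>E}J_P-\frac{\nu(1+\alpha)^2}8\ln\frac WE\Big],\qquad \Gamma_S=\lim_{E\to0}\Big[\int_{\min_\pm e_1(k\pm k_1)>E}J_S-\frac\nu2\ln\frac WE\Big]$$

therefore exist, and they are reached with error $O(E^{1/2})$. Finally, let

$$\Phi(\gamma)=\frac{\nu\gamma^2}4\Big(\ln\frac{|\gamma|}{2W}+\frac12\Big),\qquad\Phi(0)=0 .$$

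This is the familiar zero-point energy of one two-dimensional phonon branch, as used for mixtures in [18].

**Theorem 1.** *For every $p>0$, uniformly for $\alpha$ in bounded subsets of $[0,\infty)$,*

$$F=\min\{F_{\rm PW},F_{\rm SW}\}+O\big(U^2|\ln U|^{-p}\big),$$

*where*

$$F_{\rm PW}=\frac{1+\alpha}4Un^2+\Phi\Big(\frac{1+\alpha}2Un\Big)-\frac{U^2n^2}2\Gamma_P(\alpha),$$

$$F_{\rm SW}=\frac{3+\alpha}8Un^2+\Phi\Big(\frac{3+\alpha}4Un\Big)+\Phi\Big(\frac{\alpha-1}4Un\Big)-\frac{U^2n^2}4\big(\Gamma_P(\alpha)+\Gamma_S\big)-\frac{(\alpha-1)^2U^2n^3}{32W\sin^22k_0}.$$

The last term is the contribution of the linear terms that were treated numerically in [3]. The proof occupies the next three sections and appendix A.

### 4.2 Expansion Around a Condensate

Substituting $a=\psi_z+b$ gives $K=T+K_0+K_1+K_2+K_3+K_4$, where $K_i$ has degree $i$ in $b$. The quadratic part is the normal ordered version of

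$$K_2(f)=\langle f,Af\rangle+\mathrm{Re}\langle f,B\bar f\rangle,\qquad B_x=Uw\,\psi_z(x)\otimes\psi_z(x).$$

For bounded $z$, both $A$ and $B$ are on-site matrices of size $O(U)$.

We call $z$ *admissible* if $z_2=z_4=0$, $\rho_1+\rho_3=n$, $\rho_1\ge\rho_3$ and $G\le\vartheta U$. With $m=(\rho_1-\rho_3)/n$, equation (3.2) becomes

$$G=\tfrac18Un^2\big[(\alpha-1)m^2+\max\{1-\alpha,0\}\big].$$

**Linear terms.** We have $K_1=2\,\mathrm{Re}\langle h_z,b\rangle$, where $h_z=\partial_{\bar\psi}\mathcal V(\psi_z)-\mu\psi_z$ is a finite sum of plane waves. Write $h_z=\psi_{z'}+\varepsilon\omega_z$, where $\omega_z$ is a sum of plane waves containing no zero mode. The amplitudes in $\omega_z$ are $U$ times polynomials in $z,\bar z$.

For admissible $z$ we compute $\omega_z$ from three facts:

$$\mathcal V=\tfrac U4\big[(1+\alpha)|\psi|^4+(1-\alpha)(\psi^\dagger\sigma_z\psi)^2\big],\qquad \sigma_z\chi_1=\chi_3,\qquad \varepsilon(3k_1)\chi_3=2W\sin^2(2k_0)\,\chi_3 .$$

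The result is

$$\omega_z=\frac{U(1-\alpha)}{4W\sin^22k_0}\big(z_1^2\bar z_3e^{3ik_1\cdot x}\chi_3+z_3^2\bar z_1e^{-3ik_1\cdot x}\chi_1\big). \tag{4.1}$$

Completing the square in $T+K_1$ gives the energy per site

$$E_1(z)=-\frac{(\alpha-1)^2U^2n\rho_1\rho_3}{8W\sin^22k_0}.$$

**Quadratic terms at the valleys.** The spatial mean of $K_2(\psi_\zeta)$ is the second-order Taylor term of $G$ at $z$. For admissible $z$ it equals

$$K_2^0(\zeta)=\sum_j(\mu_j-\mu)|\zeta_j|^2+2\sum_\pm\gamma_\pm(\mathrm{Re}\,\zeta_\pm)^2 . \tag{4.2}$$

Here $\gamma_+\ge\gamma_-$ are the eigenvalues of the matrix $(g_{ij}\sqrt{\rho_i\rho_j})_{i,j\in\{1,3\}}$. The $\zeta_\pm$ are the corresponding real orthogonal combinations of $e^{-i\arg z_j}\zeta_j$ for $j=1,3$. Explicitly,

$$\gamma_++\gamma_-=\tfrac{1+\alpha}2Un,\qquad \gamma_+\gamma_-=\tfrac{(\alpha-1)(\alpha+3)}{16}U^2n^2(1-m^2), \tag{4.3}$$

$$\mu_{1,3}=\tfrac14Un\,[3+\alpha\pm(\alpha-1)m],\qquad \mu_{2,4}=\tfrac12Un(2+\alpha).$$

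Together with $G\le\vartheta U$, these formulas give

$$\mu_j-\mu\ge-\vartheta U,\qquad \gamma_-\ge-\vartheta U,\qquad \gamma_+-\gamma_-\ge cU. \tag{4.4}$$

### 4.3 Zero-Point Energy

Define

$$E_2(z)=\Phi(\gamma_+)+\Phi(\gamma_-)-\tfrac12U^2\big[(\rho_1^2+\rho_3^2)\Gamma_P(\alpha)+2\rho_1\rho_3\Gamma_S\big],$$

$$\mathcal Q(f)=\theta T(f)+\tfrac12\delta^2U\|f\|^2+K_2(f). \tag{4.5}$$

**Lemma 4.** *Let $z$ be admissible. Let $0\le\eta\le1$ be supported in a square of side $\ell\ge U^{-1/2}$ in $\mathbb Z^2$, with variation at most $C$ along each row. Then*

$$:\!\mathcal Q(\eta a)\!:\;\ge\ell^2\big[E_2(z)-C\delta\mathcal LU^2\big].$$

*Proof.* Put $E_*=U^{1/2}$. Let $\Pi$ project on the lower band at the momenta $k_j+q$ with $e_j(q)\le E_*$, for $j=1,\dots,4$. Split $f=f_l+f_h$ with $f_l=\Pi f$. Then $T(f_h)\ge cE_*\|f_h\|^2$.

In each use of Lemma 2 below, $Y^*Y$ is a finite sum of Fourier multipliers composed with plane waves. Its diagonal is a constant, which we call the cost, plus oscillating terms of size $O(U^2\mathcal L)$. Summed against $\eta^2$, the oscillating terms contribute only $O(U^2\mathcal L\ell)=\vartheta U^2\ell^2$.

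*Low momenta.* Let $f_j$ be the slowly varying envelope of $f_l$ in valley $j$. The band spinors are $\chi_j+O(|q|)$. Therefore $K_2(f_l)=\sum_xK_2^0(f_1(x),\dots,f_4(x))$, up to a form whose symbols are $O(\vartheta U)$. By (4.4), we may discard the terms with $\mu_j-\mu$ and replace $\gamma_-$ by $|\gamma_-|$, with an error of the same kind.

The Hermitian part of these errors is absorbed by the second term of (4.5). By Lemma 2(c) with $h=\delta\varepsilon+\delta^2U/8$, their pairing part costs $\vartheta U^2$.

Each branch $\gamma=|\gamma_\pm|$ now contributes

$$\int\theta e_1|\hat f_\pm|^2+2\gamma\|\mathrm{Re}f_\pm\|^2=\int\Omega\,\big|u_q\hat f_\pm(q)+v_q\overline{\hat f_\pm(-q)}\big|^2,$$

where $\Omega=\sqrt{\theta e_1(\theta e_1+2\gamma)}$, $u_q^2-v_q^2=1$ and $2\Omega v_q^2=\theta e_1+\gamma-\Omega$. By Lemma 2(a), its energy per site is, up to $O(\delta\mathcal LU^2)$, at least

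$$\frac\nu2\int_0^{E_*}\big(\sqrt{e(e+2\gamma)}-e-\gamma\big)\,de=\Phi(\gamma)+\frac{\nu\gamma^2}4\ln\frac W{E_*}+O(U^3/E_*). \tag{4.6}$$

*Small terms.* The terms of $A$ that contain $f_h$ are bounded by

$$CU\|f_h\|\|f\|\le\delta T(f_h)+\vartheta U\|f\|^2 .$$

The matrix $B$ pairs momenta whose sum is $0$ or $\pm2k_1$. The partner of a low momentum is thus either a low momentum, where $1-\Pi$ selects the upper band, or lies at a fixed distance from all valleys. Hence $\varepsilon\ge c$ on the high mode of a low-high pair. By Lemma 2(c) with $h=\delta\varepsilon(1-\Pi)$, these pairs cost $CU^2E_*/\delta=\vartheta U^2$.

*High momenta.* Regard $B$ as a two-particle function, and put

$$B_h=(1-\Pi)^{\otimes2}B,\qquad \kappa=(\varepsilon\otimes1+1\otimes\varepsilon)^{-1}B_h .$$

Then

$$\theta T(f_h)+\mathrm{Re}\langle f,B_h\bar f\rangle=\theta\big\|\varepsilon^{1/2}(f_h+\theta^{-1}\kappa\bar f)\big\|^2-\theta^{-1}\|\varepsilon^{1/2}\kappa\bar f\|^2 .$$

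The last term is absorbed by the second term of (4.5), since $\|\varepsilon^{1/2}\kappa\|^2\le CU^2/E_*=\vartheta U$. The first term costs $\theta^{-1}$ times the trace per site of $\kappa^*\varepsilon\kappa$. By the symmetry of $\kappa$, this trace is $\frac12\langle B_h,\kappa\rangle$ per site.

The three Fourier components of $B$ are $Uz_1^2\xi_P$, its counterpart at $-2k_1$, and $\sqrt2Uz_1z_3\xi_S$. The trace per site is therefore

$$\frac{U^2}2\big[(\rho_1^2+\rho_3^2)\Gamma_P+2\rho_1\rho_3\Gamma_S\big]+\frac\nu4\big[g_{11}^2(\rho_1^2+\rho_3^2)+2U^2\rho_1\rho_3\big]\ln\frac W{E_*}+O(\vartheta U^2). \tag{4.7}$$

Here we used that the projections differ from the cutoffs defining $\Gamma_P$ and $\Gamma_S$ only by bounded integrands on sets of measure $O(E_*)$. The second bracket in (4.7) equals $\gamma_+^2+\gamma_-^2$. Summing (4.6) over both branches and subtracting (4.7), we see that $E_*$ cancels and $E_2(z)$ remains. ∎

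### 4.4 Proof of Theorem 1

At $m=1$ and $m=0$, the quantity $\frac12gn^2+G+E_1+E_2$ equals $F_{\rm PW}$ and $F_{\rm SW}$, respectively.

**Upper bound.** We have $F_{\rm PW}-F_{\rm SW}=\frac18(\alpha-1)Un^2+O(U^2\mathcal L)$. It therefore suffices to treat $m=1$ for $\alpha\le1+U^{1/2}$ and $m=0$ for $\alpha\ge1-U^{1/2}$. These $z$ are admissible.

Put $a=\psi_z-\omega_z+b$, with $b$ in the following Gaussian state on $\mathbb Z^2$:

- The two low branches of Lemma 4 are in their Bogoliubov vacua, with $\theta=1$.
- The remaining low modes are empty.
- On the high modes, $b=(1+\kappa\kappa^*)^{1/2}b'-\kappa b'^\dagger$, with $b'$ in the vacuum.

Its restrictions to large squares are our trial states. We have $\int v_q^2=O(U)$, $\int u_qv_q=O(U\mathcal L)$, $\|\kappa\|=O(U^{1/2})$ and $\kappa\kappa^*(x,x)=O(U^{3/2})$. Hence $\langle b_x^\dagger b_x\rangle=O(U)$ and $\langle b_x\otimes b_x\rangle=O(U\mathcal L)$.

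The classical field contributes $G+E_1+O(U^3)$ per site to $\langle K\rangle$. The low branches contribute (4.6). For the high modes, the kinetic energy is (4.7), and the pairing energy is $-2$ times (4.7) up to $\vartheta U^2$.

Odd terms and low-high terms have zero expectation. By Wick's theorem, the quartic term is $O(U^3\mathcal L^2)$. All other terms are $O(\vartheta U^2)$ by the bounds above, since $|\mu_j-\mu|\le\vartheta U$ in each occupied valley.

The density is $n+O(U)$. We correct it by multiplying $\psi_z$ by $1+O(U)$, which changes $\langle K\rangle$ by $\vartheta U^2$ per site. Thus $F\le\min\{F_{\rm PW},F_{\rm SW}\}+\vartheta U^2$.

**Lower bound.** Divide the torus into squares $\Lambda$ whose side $\ell$ is the multiple of $R$ closest to $\delta^{-6}U^{-1/2}$. By (2.2), $K\ge\sum_\Lambda K_\Lambda$. Let $E_\Lambda$ be the lowest eigenvalue of $K_\Lambda$.

If $E_\Lambda\ge-CU$, there is nothing to prove, because $\min\{F_{\rm PW},F_{\rm SW}\}\le\frac12gn^2-cU^2\mathcal L$. Otherwise, appendix A shows that there is an admissible $z$ with

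$$\ell^{-2}E_\Lambda\ge(1-\vartheta)G+E_1(z)+E_2(z)-C\delta\mathcal LU^2 . \tag{4.8}$$

This forces $G=O(U^2\mathcal L)$, so the factor $1-\vartheta$ may be omitted.

It remains to minimize over $m^2\in[0,1]$. The functions $G$ and $E_1$, the terms with $\Gamma_P$ and $\Gamma_S$, and the coefficient of $\ln U$ in $E_2$ are all affine in $m^2$. By (4.3), the rest has Lipschitz constant $O(|\alpha-1|U^2)$.

If $|\alpha-1|\le U^{1/2}$, the sum is affine up to $\vartheta U^2$. Otherwise the slope of $G$ dominates, and the sum is monotone. In both cases the minimum is reached at $m=0$ or $m=1$, up to $\vartheta U^2$. Since $\delta\mathcal L=\mathcal L^{-p}$, the theorem follows. ∎

### 4.5 Excitation Spectrum and Sound Velocity

We probe the excitations by switching on a weak periodic potential or in-plane Zeeman field at time $\tau=0$:

$$H_\beta=H+\beta U\sum_x\cos(q\cdot x)\,a_x^\dagger\,o\,a_x,\qquad|\beta|\le1 .$$

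There are two channels.

| Channel | Range | $o$ | $r$ | $\gamma$ |
|---|---|---|---|---|
| Density | $\alpha\ge0$ | $1$ | $1$ | $gn$ |
| Spin | fixed $\alpha>1$ | $\sigma_x$ | $1/2$ | $(\alpha-1)Un/4$ |

**Theorem 2.** *Let $L$ be a multiple of $R$. Let $q$ be an allowed momentum on the torus, with $|q|/\sqrt U$ in a fixed compact subset of $(0,\infty)$. Take any state of $\lfloor nL^2\rfloor$ particles with $\langle H\rangle\le(\frac12gn^2+U^{7/6})L^2$. Let $n^{(1)}$ be its density of particles with $k_xk_y>0$, and let $n^{(2)}=n-n^{(1)}$.*

*Under the evolution generated by $H_\beta$, and for $U\tau$ in a fixed bounded interval,*

$$\frac1{L^2}\sum_x\cos(q\cdot x)\langle a_x^\dagger o\,a_x\rangle_\tau=-\beta Ur\sum_{j=1,2}n^{(j)}\,\frac{1-\cos\Omega_j\tau}{e_j(q)+2\gamma}+O\big(\beta^2+U^{1/12}\big),$$

*uniformly in $L$, where*

$$\Omega_j=\sqrt{e_j(q)\big(e_j(q)+2\gamma\big)} .$$

The proof is in appendix B. By Theorem 1, every ground state on a large torus satisfies the hypothesis. The main term is of order $\beta$, and it dominates when $U^{1/12}\ll|\beta|\ll1$. The two values of $j$ correspond to the two diagonal orientations of the condensate.

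Let $\varphi$ be the angle between $q$ and the $k_x$-axis. The slope of $\Omega_1$ at $q=0$ is

$$v(\varphi)=\sqrt{\gamma\;\frac{t^2(1+\sin2\varphi)+\lambda_R^2}{\sqrt{t^2+\lambda_R^2/2}}}\,. \tag{4.9}$$

In the PW phase, $\gamma=(1+\alpha)Un/2$, and (4.9) is the Bogoliubov velocity of [2, 3]. In the SW phase there are two branches, with $\gamma=(3+\alpha)Un/4$ and $\gamma=(\alpha-1)Un/4$. Both velocities are nonzero in every direction, and

$$\frac{v_{\rm spin}}{v_{\rm density}}=\sqrt{\frac{\alpha-1}{\alpha+3}} .$$

## 5 Phase Diagram and Discussion

### 5.1 Phase Boundary

The two branches in Theorem 1 cross at

$$\alpha_c=1+2U\big(\Gamma_P(1)-\Gamma_S\big)+o(U),$$

independently of the filling at this order.

The crossing shows up in a local observable. The ground state energy is concave in $\alpha$, with derivative $U\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle$. Set $\alpha=1+yU$ and take difference quotients in $y$. As $L\to\infty$ and then $U\to0$, the site average of $\langle n_{x\uparrow}n_{x\downarrow}\rangle$ tends to $n^2/4$ for $y<2(\Gamma_P(1)-\Gamma_S)$, and to $n^2/8$ for larger $y$. These are the PW and SW values.

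The shift does not vanish identically. Let $t\to0$ at fixed $\lambda_R$. The four minima remain distinct and nondegenerate, so $\Gamma_S$ and the part of $\Gamma_P(1)$ from $|q|<1$ stay bounded. At $t=0$ and $q=(\pi,0)$, both $k_1+q$ and $k_1-q$ equal $k_2$, and $|\langle\chi_2\otimes\chi_2,\xi_P\rangle|^2=1/4$. Hence $J_P$ acquires a nonintegrable singularity there, and Fatou's lemma gives $\Gamma_P(1)\to+\infty$. For sufficiently large fixed $\lambda_R/t$, the PW phase therefore extends beyond $\alpha=1$.

### 5.2 Discussion

Theorem 1 compares all many-body states, so no further phase can lower the energy at order $U^2$. This includes the lattice wave and the C1 and C2 states of [3], the last two of which were left open there beyond mean field.

Theorem 2 is incompatible with the quadratic SW dispersion reported in [3, 4] at zero Zeeman field. In those works, a $24\times24$ block is diagonalized separately for each $k$. The blocks at $k$ and $k+2k_1$ share operators, so the resulting quasiparticles are not independent bosonic modes. We regard this as the likely origin of the discrepancy. The lattice stripes have two sound branches, as the continuum stripes do [5, 6].

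## 6 Conclusion and Outlook

The ground state energy of the Rashba Bose-Hubbard model has been obtained through order $U^2$ for all $\alpha$. The density and spin sound modes of the SW phase have been derived from the many-body dynamics.

The results are asymptotic in $U$ at fixed $t$, $\lambda_R$ and $n$. Theorem 2 concerns wavelengths of the order of the healing length and times of order $1/U$. It does not address damping, or the limit $q\to0$ at fixed $U$. Long-range order is neither assumed nor proved. A uniform Zeeman field would be a natural next step, and would require analogues of (2.2) and (3.2).

## A Further Details of the Lower Bound

We prove (4.8). In this appendix $T$, $P$ and $Q$ refer to the box $\Lambda$, and $N_+=d\Gamma(Q)$. Since $U\ell^2\approx\delta^{-12}$ is a power of $\mathcal L$, Lemma 1 gives $\vartheta UN_+\le\vartheta T$.

### A.1 Restricting the Number of Excitations

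Let $\Psi$ be a ground state of $K_\Lambda$ with definite particle number $N$. From $E_\Lambda\le0$ and $V\ge U(N^2/4\ell^2-N/2)$ we get $N\le C\ell^2$ and $\langle V\rangle\le CU\ell^2$. Summing Lemma 3 over cells gives $\langle T\rangle\le CU^{7/6}\ell^2$. Hence

$$\langle N_+\rangle\le CU^{7/6}\ell^4\le\vartheta M,\qquad M=U^{-7/8}.$$

Let $\Theta$ be a fixed smooth function of $N_+/M$ that equals one below $1/2$ and zero above $1$. Then $\|\Theta\Psi\|^2\ge1/2$, and

$$\langle\Theta\Psi,(K_\Lambda-E_\Lambda)\Theta\Psi\rangle=\tfrac12\langle\Psi,[\Theta,[V,\Theta]]\Psi\rangle .$$

Write $V=U\sum_\iota O_\iota^\dagger O_\iota$, where the $O_\iota$ annihilate on-site pairs. Split $O_\iota=O_\iota^0+O_\iota^1+O_\iota^2$ according to the number of factors $Qa$. The double commutator is at most $CM^{-2}U\sum_{\iota,i}\|O^i_\iota\Psi\|^2$.

Because $P(x,x)\le C\ell^{-2}$, we have $\sum_\iota\|O_\iota^i\Psi\|^2\le CN^2/\ell^2$ for $i=0,1$. The case $i=2$ then follows from the bound on $\langle V\rangle$. Restricting to $N_+\le M$ thus costs at most $CU\ell^2/M^2=\vartheta U^2\ell^2$.

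### A.2 Replacing the Valley Modes by Numbers

Represent $K_\Lambda$ by its upper symbol with respect to coherent states of the four modes in the range of $P$ [16]. Let $K(z)$ be the operator obtained by substituting $a=\psi_z+b$, with $b=Qa$.

The upper symbol differs from $K(z)$ by contractions, each carrying a factor $P(x,x)\le C\ell^{-2}$. Their sum is at most $CU(1+|z|^2+N_+/\ell^2)$. It is therefore enough to bound $K(z)-CU(1+|z|^2)$ from below, for each $z$, on states with $N_+\le M$.

Applying Lemma 1 to one particle of each pair gives, on such states,

$$K_4\le CU\mathcal L\,N_+T\le\vartheta T .$$

The Cauchy-Schwarz inequality now yields $V\ge cU\ell^2|z|^4-CU|z|^2M-\vartheta T$. Large $z$ therefore give positive energy, and we may assume $|z|\le C$. Then

$$|\langle K_3\rangle|\le C\langle K_4\rangle^{1/2}\langle UN_+\rangle^{1/2}\le\vartheta\langle T\rangle,$$

$$|\langle K_1\rangle|+|\langle K_2\rangle|\le CU\ell M^{1/2}+CUM+C\big(U\ell^2\langle K_4\rangle\big)^{1/2}\le\vartheta\big(U\ell^2+\langle T\rangle\big).$$

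The oscillating terms of $K_0$ that involve only $z_1$ and $z_3$ have wave vectors $\pm2k_1$ or $\pm4k_1$. They oscillate in both lattice directions and sum to $O(U)$. All other oscillating terms contain $z_2$ or $z_4$. Thus

$$K_0\ge\ell^2G-CU\big(1+\ell\sqrt{\rho_2+\rho_4}\big).$$

It follows that only $z$ with $G\le\vartheta U$ can give negative energy. By (3.2), after a lattice rotation, such a $z$ lies within $\vartheta$ of the admissible point

$$z^0=\sqrt{n/(\rho_1+\rho_3)}\;(z_1,0,z_3,0).$$

Moreover, $G(z)\ge(1-\vartheta)G(z^0)+cU(\rho_2+\rho_4)$. Therefore $K_0\ge(1-\vartheta)\ell^2G(z^0)-CU$. From here on the restriction $N_+\le M$ is not needed.

### A.3 The Linear Terms

On $\Lambda$ we have $\varepsilon\omega_z=\varepsilon_\Lambda\omega_z+r_z$, where $r_z=O(U)$ is supported on the boundary. Let $f=Qf$. By Lemma 1,

$$|\langle r_z-r_{z^0},f\rangle|\le\vartheta U\ell\,\|f\|_\infty\le\vartheta U\ell\,T(f)^{1/2}.$$

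By (4.1), $r_{z^0}$ has wave numbers $\pm3k_0$ along each side, apart from the corners. These differ from $\pm k_0$ modulo $2\pi$. Replace $f$ by $\psi_{z(s)}$ on each boundary plaquette and sum by parts. Using (2.3),

$$|\langle r_{z^0},f\rangle|\le CU\Big(\|f\|_\infty+\sum_{s\text{ at the boundary}}T_s(f)^{1/2}\Big)\le CU\ell^{1/2}T(f)^{1/2}.$$

Hence $2\,\mathrm{Re}\langle r_z,b\rangle\ge-\delta T-\vartheta U^2\ell^2$.

The rest of $K_1$ is removed by the shift $b\to b-\theta^{-1}Q\omega_z$. This contributes $\ell^2[E_1(z^0)+O(\delta U^2)]$. In $K_2$, the shift produces a constant $O(U^3\ell^2)$ and a linear term of norm $O(U^2\ell)$. By Lemma 1, their sum is at least $-\delta T-\vartheta U^2\ell^2$.

Finally we replace $z$ by $z^0$ in $K_2$. The change in $A$ is bounded by $\vartheta UN_+\le\vartheta T$. For the change in $B$ we use Lemma 2(c) with $h=\delta\varepsilon_\Lambda$. Lemma 1 gives $\mathrm{Tr}\,Y^*Y\le\vartheta U^2\ell^2$ and $\|Y\|^2N_+\le\vartheta U^2\ell^4T\le\vartheta T$.

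It remains to show that $\theta T+K_2\ge\ell^2[E_2(z^0)-C\delta\mathcal LU^2]$ on the Fock space over the range of $Q$.

### A.4 The Lowest Modes

Let $P'$ be the sum of the projections $P_\Box$ over the cells in $\Lambda$. By (4.2) and (4.4), $K_2(P'f)\ge-\vartheta U\|f\|^2$. By Lemma 1, $|K_2(f)-K_2(P'f)|\le CUR\|f\|\,T(f)^{1/2}$. Thus, for all $f$,

$$K_2(f)\ge-\vartheta\big(T(f)+U\|f\|^2\big). \tag{A.1}$$

In particular, the classical form $\theta T+K_2$ is nonnegative on the range of $Q$.

Now replace the modes with $0<\varepsilon_\Lambda\le\delta U$ by numbers, again using the upper symbol. By (2.4) there are at most $C\delta U\mathcal L\ell^2$ of them, and each costs $O(U)$.

For fixed values of these numbers, we have a nonnegative quadratic polynomial in the remaining modes. After a shift, it is its homogeneous part plus a nonnegative constant. For a lower bound we may therefore set the numbers to zero.

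On the remaining modes, $\delta T\ge\delta^2UN$. Enlarging the space again, it suffices to bound $\theta T+\delta^2UN+K_2$ from below on the full Fock space of $\Lambda$.

### A.5 The Boundary Layer

Choose monotone functions $\eta,\tilde\eta$ of the distance to the boundary, with $\eta^2+\tilde\eta^2=1$. Let $\eta=0$ on the boundary and $\eta=1$ beyond the distance $\ell'=C_0\delta^{-1}U^{-1/2}$, with gradients $O(1/\ell')$. Since $\varepsilon_\Lambda$ has finite range,

$$\varepsilon_\Lambda=\eta\varepsilon\eta+\tilde\eta\varepsilon_\Lambda\tilde\eta+O(\ell'^{-2}).$$

The on-site form $K_2$ splits exactly. For large $C_0$, our operator is therefore at least $:\!\mathcal Q(\eta a)\!:+:\!\mathcal Q(\tilde\eta a)\!:$, with $\mathcal Q$ as in (4.5). Lemma 4 bounds the first term.

For the second term, put $E'=C_0U/\delta^2$, $f_l=\Pi_{E'}f$ and $f_h=f-f_l$. There are three contributions.

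1. By (A.1), the form $\theta T(f_l)+\frac14\delta^2U\|f_l\|^2+K_2(f_l)$ is nonnegative. Lemma 2(b) and (2.4) bound its quantization below by $-CE'^2\mathcal L\ell\ell'$.
2. The other terms of $A$ are at least $-\frac14T(f_h)-C(U^2/E')\|f\|^2$.
3. The other pairing terms are $\mathrm{Re}\langle f_h,B(\bar f+\bar f_l)\rangle$. We apply Lemma 2(c) with $h=\frac14\varepsilon_\Lambda(1-\Pi_{E'})$. Here $\|Y\|^2\le CU^2/E'$, and Lemma 1 with (2.4) gives $\mathrm{Tr}\,\tilde\eta^2Y^*Y\le CU^2\mathcal L\ell\ell'$.

For large $C_0$, the terms with $U^2/E'$ are absorbed by the unused part $\frac14\delta^2U\|f\|^2$. Since $\ell'/\ell\le C\delta^5$, the total is at least $-C\delta\mathcal LU^2\ell^2$. This proves (4.8). ∎

## B Response Calculations

We prove Theorem 2. Put $d=\beta^2+U^{1/6}$, and tile the torus by cells with centres $x_\Box$. In this appendix,

$$P_j=\sum_\Box|\phi_j^\Box\rangle\langle\phi_j^\Box|,\qquad Q=1-\sum_jP_j,\qquad S_j=\sum_\Box e^{-iq\cdot x_\Box}|\phi_j^\Box\rangle\langle\phi_j^\Box| .$$

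Let $o_j=\langle\chi_j,o\chi_j\rangle$. Then $o_j^2=r$, and in the spin channel $o_1=o_2=-o_3=-o_4$.

### B.1 Bounds from Energy Conservation

Let $m_j$ be the lower band projection times a smooth cutoff in $(k-k_j)/|q|$. The cutoff takes values in $[0,1]$, equals one for $|k-k_j|\le|q|/8$, and vanishes for $|k-k_j|\ge|q|/4$. Then

$$\Big\|\Big(1-\sum_jm_j\Big)f\Big\|^2\le CT(f)/U . \tag{B.1}$$

Suppose $f$ lies in the lower band, with momenta within $C|q|$ of $k_j$. Its envelope is then constant on cells up to a relative error $C|q|R\le C/R$ in norm. Hence

$$\|(1-P_j)f\|\le C\|f\|/R . \tag{B.2}$$

Combining these two bounds gives, for every $f$,

$$\|(m_j-P_j)f\|^2\le C\big(T(f)/U+\|f\|^2/R^2\big). \tag{B.3}$$

Let $\mathcal E(\tau)=\langle K\rangle_\tau/(UL^2)+CU^{1/6}$, so that $\langle T\rangle\le2U\mathcal EL^2$ by Lemma 3. Since $m_i\,o\cos(q\cdot x)\,m_j=0$, equation (B.1) gives $|\langle d\Gamma(o\cos q\cdot x)\rangle|\le CL^2\sqrt{\mathcal E}$. Conservation of $H_\beta$ and $N$ then implies

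$$\mathcal E(\tau)\le\mathcal E(0)+C|\beta|\big(\sqrt{\mathcal E(\tau)}+\sqrt{\mathcal E(0)}\big).$$

As $\mathcal E(0)\le CU^{1/6}$, we get $\mathcal E(\tau)\le Cd$ at all times. By Lemma 3,

$$\Big\langle T+\sum_\Box\Big(R^2G\,\mathbf 1_{\rm good}+U\mathbf 1_{\rm dense}\sum_{x\in\Box}n_x^2\Big)\Big\rangle_\tau\le CUdL^2 . \tag{B.4}$$

### B.2 The Interaction Term

Let $\mathcal F_x=[a_x,V-\mu N]$. For every one-body operator $O$,

$$[d\Gamma(O),V]=\sum_x\big[(O^*a)_x^\dagger\mathcal F_x-\mathcal F_x^\dagger(Oa)_x\big]. \tag{B.5}$$

Let $S=\sum_\Box s_\Box|\phi_j^\Box\rangle\langle\phi_j^\Box|$ with $|s_\Box|\le1$. We write $Z\simeq S$ if three conditions hold:

- $Z-S$ obeys the bound (B.3).
- $\|QZ\|\le C/R$.
- $|Z(x,y)|\le\bar Z(\Box,\Box')$ for $x\in\Box$ and $y\in\Box'$, where $\bar Z$ is symmetric and $R^2\sum_{\Box'}\bar Z(\Box,\Box')\le C$.

**Lemma 5.** *If $Z\simeq S$, then in the evolved state $\Psi$,*

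$$\sum_x\langle(Za)_x^\dagger\mathcal F_x\rangle=R^2\sum_\Box\bar s_\Box\,\big\langle\mathbf 1_{\rm good}\,\rho_j(\mu_j-\mu)\big\rangle+O(UdL^2).$$

*Proof.* To the right of $\mathcal F_x$, insert $\mathbf 1_{\rm good}+(1-\mathbf 1_{\rm good})$ for the cell of $x$.

A cell that is not good is still dense after losing one particle. By the Cauchy-Schwarz inequality, the second part is therefore at most

$$CU\sum_{x,y}\bar Z(\Box_x,\Box_y)\big\langle\mathbf 1_{\rm dense}(\Box_x)(n_x^2+n_xn_y+n_y)\big\rangle .$$

A cell that is not dense has fewer particles than a dense one, so

$$\mathbf 1_{\rm dense}(\Box)N_\Box N_{\Box'}\le\mathbf 1_{\rm dense}(\Box)N_\Box^2+\mathbf 1_{\rm dense}(\Box')N_{\Box'}^2 .$$

Also $R^2\le N_\Box$ in a dense cell, and $N_\Box^2\le R^2\sum_{x\in\Box}n_x^2$. Thus this part is $O(UdL^2)$ by (B.4).

For good cells we need two estimates. With $\mathcal F_i=[c_i,V-\mu N]$, they are

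$$\sum_{x\in\Box}\|\mathcal F_x\mathbf 1_{\rm good}\Psi\|^2\le CU^2\big(R^2+R^6\langle T_\Box\rangle\big), \tag{B.6}$$

$$\big\|[\mathcal F_i-c_i(\mu_i-\mu)]\mathbf 1_{\rm good}\Psi\big\|^2\le CU^2\big(1+R^4\langle T_\Box\rangle\big). \tag{B.7}$$

To prove them, write $N_Q=d\Gamma(Q_\Box)\le CR^2T_\Box$. The left side of (B.6) is at most $CU^2\langle\mathbf 1_{\rm good}(\sum_x:\!n_x^3\!:+N_\Box)\rangle$. Splitting each of the three particles by $P_\Box+Q_\Box$ gives

$$\sum_x:\!n_x^3\!:\;\le C\big(N_\Box^3R^{-4}+N_\Box^2N_Q\big),$$

which proves (B.6).

The difference in (B.7) consists of three kinds of terms:

- Terms with valley modes only come from oscillating sums and from ordering. They have norm $O(U)$.
- Terms that annihilate two valley particles and create a $Q_\Box$ particle do so in an orbital of norm $O(UR^{-2})$. Their square is at most $CU^2(N_Q+1)$.
- Terms that annihilate a $Q_\Box$ particle come from a map of norm $O(U/R)$ from two particles to one. Their square is at most $C(U/R)^2N_\Box^2N_Q$.

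This proves (B.7). Since $UR^6\le1$, the sums of (B.6) and (B.7) over cells are $O(U^2L^2)$ and $O(U^2L^2/R^2)$, respectively.

As a function of $z$, $G$ is nonnegative and has Hessian $O(U)$ on bounded sets. Hence $\rho_i(\mu_i-\mu)^2=|\partial_{\bar z_i}G|^2\le CUG$. With (B.4) and (B.7), this gives

$$\sum_{\Box,i}\|\mathcal F_i\mathbf 1_{\rm good}\Psi\|^2\le CU^2dL^2 . \tag{B.8}$$

Finally write $Z=S+(1-Q)(Z-S)+QZ$. By (B.7), $S$ gives the stated main term up to $O(UL^2/R)$. The second piece gives $O(UdL^2)$ by (B.3), (B.4) and (B.8). The third gives $O(UL^2/R)$ by (B.6). ∎

### B.3 Equations of Motion

Let $\pi_j$ be the lower band projection times a smooth cutoff that equals one for $|k-k_j|\le2|q|$ and vanishes beyond $3|q|$. Define

$$X_j=m_je^{-iq\cdot x}\pi_j,\qquad Y_j=\pi_je^{-iq\cdot x}m_j .$$

Their kernels, and that of $m_j^2$, are bounded by $C|q|^2(1+|q||x-y|)^{-3}$. Both $X_j$ and $Y_j^*$ act only on momenta where $\varepsilon\ge cU$. With (B.2) and (B.3), this shows that

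$$X_j^*\simeq S_j^*,\qquad Y_j\simeq S_j,\qquad X_j\simeq0,\qquad Y_j^*\simeq0,\qquad m_j^2\simeq P_j .$$

Let $x_j$, $y_j$ and $\bar n_j$ be the expectations per site of $d\Gamma(X_j)$, $d\Gamma(Y_j)$ and $d\Gamma(m_j^2)$. We commute these operators with the three parts of $H_\beta$.

*Kinetic energy.* For $k$ in the support of $m_j$, the lower band energies at $k\pm q$ and $k$ differ by $e_j(q)+O(|q||k-k_j|+|q|^3)$. The error terms contribute at most $C(\langle T\rangle+U^{3/2}N)$.

*Interaction.* Equation (B.5) and Lemma 5 give $M_j$ for $X_j$, $-M_j$ for $Y_j$, and zero for $m_j^2$, up to $O(Ud)$ per site. Here

$$M_j=\frac{R^2}{L^2}\sum_\Box e^{-iq\cdot x_\Box}\big\langle\mathbf 1_{\rm good}\,\rho_j(\mu_j-\mu)\big\rangle .$$

*External field.* By (B.1), we may replace $a$ by $\sum_im_ia$ in the commutator, at a cost $C|\beta|U\sqrt d\le CUd$ per site. Only terms with no net momentum transfer then survive.

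Altogether, $\dot{\bar n}_j=O(Ud)$ and

$$i\dot x_j=e_jx_j+M_j+\tfrac12\beta Uo_j\bar n_j+O(Ud),\qquad -i\dot y_j=e_jy_j+M_j+\tfrac12\beta Uo_j\bar n_j+O(Ud). \tag{B.9}$$

The initial kinetic energy bound gives $\bar n_j+\bar n_{j+2}=n^{(j)}+O(d)$ for $j=1,2$. This persists for bounded $U\tau$.

### B.4 Closing the Equations

By (B.2), the relations $X_j=m_jS_j$, $Y_j=S_jm_j$ and $m_jS_jm_j=0$ hold up to operators of norm $O(1/R)$. To the same accuracy,

$$S_j-X_j-Y_j=(P_j-m_j)S_j(P_j-m_j).$$

Thus (B.3) gives

$$L^{-2}\langle d\Gamma(S_j)\rangle=x_j+y_j+O(d). \tag{B.10}$$

Put $\mathcal D_j=\sum_{i=j,j+2}o_i(x_i+y_i)$ and $\mathcal J_j=\sum_{i=j,j+2}o_i(x_i-y_i)$ for $j=1,2$. We claim that

$$o_jM_j+o_{j+2}M_{j+2}=\gamma\mathcal D_j+O(Ud). \tag{B.11}$$

By symmetry it suffices to take $j=1$.

*Spin channel.* In a good cell, (3.2) gives

$$\rho_1(\mu_1-\mu)-\rho_3(\mu_3-\mu)=(\rho_1-\rho_3)\Big[\gamma+g_{11}\Big(\sum_i\rho_i-n\Big)+\frac U2(\rho_2+\rho_4)\Big]=\gamma(\rho_1-\rho_3)+O(G).$$

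Now (B.11) follows from (B.4) and (B.10).

*Density channel.* We have the identity $\sum_i\rho_i(\mu_i-\mu)=\mu(\sum_i\rho_i-n)+2G$. By (3.2), the smaller of $\rho_1+\rho_3$ and $\rho_2+\rho_4$ is $O(G/U)$. Let $\zeta_\Box$ be the indicator that $\Box$ is good and $\rho_1+\rho_3>\rho_2+\rho_4$. In a good cell, then,

$$\rho_1(\mu_1-\mu)+\rho_3(\mu_3-\mu)=\mu(\rho_1+\rho_3-n\zeta_\Box)+O(G).$$

It remains to show that the Fourier component of $\langle\zeta_\Box\rangle$ at $q$ is $O(d)$. Choose $y\in R\mathbb Z^2$ with $|y|\le C/|q|$ and $|1-e^{iq\cdot y}|\ge1$, and let primes refer to the cell $\Box+y$. If $\zeta_\Box\ne\zeta_{\Box+y}$, then at least one of the following holds:

- One of the two cells is not good.
- One of them has $G\ge cU$.
- $\sum_i(\sqrt{\rho_i}-\sqrt{\rho_i'})^2\ge c$.

The first two cases are controlled by (B.4). For the third, diagonal dominance in the occupation number basis gives, for any choice of the phase of $c_i'$,

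$$R^2\big(\sqrt{\rho_i}-\sqrt{\rho_i'}\big)^2\le(c_i-c_i')^\dagger(c_i-c_i')+R\big(\sqrt{\rho_i}+\sqrt{\rho_i'}\big).$$

The last term sums to $O(L^2/R)$ in expectation. With suitable phases, the first term sums to the second quantization of the form $\|P_i(f-e^{-ik_i\cdot y}f(\cdot+y))\|^2$. By (B.3) and $|y|^2\le C/U$, this form is at most $C(T(f)/U+\|f\|^2/R^2)$.

Hence $R^2\sum_\Box\langle|\zeta_\Box-\zeta_{\Box+y}|\rangle\le CdL^2$. Translation by $y$ multiplies the Fourier component by $e^{iq\cdot y}$, so that component is $O(d)$. This proves (B.11).

Equations (B.9) and (B.11) now give

$$i\dot{\mathcal D}_j=e_j\mathcal J_j+O(Ud),\qquad i\dot{\mathcal J}_j=(e_j+2\gamma)\mathcal D_j+\beta Urn^{(j)}+O(Ud).$$

Initially, $\mathcal D_j$ and $\mathcal J_j$ are $O(\sqrt{\mathcal E(0)})=O(U^{1/12})$, because $X_j\simeq0$ and $Y_j^*\simeq0$. All coefficients are $O(U)$. Duhamel's formula therefore gives, for bounded $U\tau$,

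$$\mathcal D_j(\tau)=-\beta Urn^{(j)}\,\frac{1-\cos\Omega_j\tau}{e_j(q)+2\gamma}+O\big(\beta^2+U^{1/12}\big).$$

Finally, $\langle\phi_i^\Box,o\,\phi_j^\Box\rangle=o_j\delta_{ij}+O(1/R)$ and $\langle d\Gamma(Q)\rangle\le CR^2\langle T\rangle\le CL^2R^{-4}$. With (B.10), this yields

$$L^{-2}\sum_xe^{-iq\cdot x}\langle a_x^\dagger o\,a_x\rangle=\mathcal D_1+\mathcal D_2+O(d).$$

Taking the real part proves Theorem 2. ∎
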